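\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}
\baselineskip=16pt

\title[Zeros of differentials and the $\kappa$ ring]
{Zeros of differentials and the $\kappa$ ring in compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pandharipande's theorem on the generators of the
$\kappa$ ring of $M^c_{g,n}$. The relations come from an Euler class which
vanishes because a logarithmic differential has only $2g-2+n$ zeros.
They are triangular, and their coefficients are visibly nonzero, so neither
virtual classes nor series estimates are needed. The basis and universality
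theorems follow from the same relations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Curves of compact type}
A connected projective nodal curve over $\mathbb{C}$ has {\em compact type}
when all of its nodes are disconnecting. Its Jacobian, the group of line
bundles of degree $0$ on every component, is then an abelian variety.
Throughout the paper,
$$N=2g-2+n>0,$$
and $M^c_{g,n}\subset\Mbar_{g,n}$ is the moduli stack of stable curves of
compact type with genus $g$ and markings $p_1,\ldots,p_n$. Chow groups have
rational coefficients. We use the intersection theory of \cite{Ful}, extended
to Deligne--Mumford stacks in \cite{Vis}.

\subsection{$\kappa$ classes}
A family $\pi:C\to S$ of $n$-pointed nodal curves of genus $g$ carries the
line bundle of logarithmic differentials
$$L=\omega_\pi(p_1+\ldots+p_n),$$
of degree $N$ on the fibers. For the universal stable curve, put
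$$\kappa_i=\pi_*\big(c_1(L)^{i+1}\big).$$
In particular, $\kappa_{-1}=0$ and $\kappa_0=N$. These classes generate a
graded $\Q$-algebra
$$\kappa^*(M^c_{g,n})\subset A^*(M^c_{g,n}).$$

\subsection{Results}
Our aim is a simpler proof of the following two results of Pandharipande
\cite{P1,P3}. Note that
$\lfloor N/2\rfloor=g-1+\lfloor n/2\rfloor$.

\begin{Theorem}\label{gen}
Every element of $\kappa^*(M^c_{g,n})$ is a polynomial over $\Q$ in
$$\kappa_1,\ldots,\kappa_{\lfloor N/2\rfloor}.$$
\end{Theorem}

\begin{Theorem}\label{free}
For $n>0$, these generators satisfy no relation of degree at most
$\lfloor N/2\rfloor$. For $n=0$, they satisfy no relation of degree below
$g-1$, and the space of relations of degree $g-1$ has dimension at most $1$.
\end{Theorem}

The difficulty lies in Theorem \ref{gen}. The proof in \cite{P1} applies
virtual localization to the moduli space of stable quotients \cite{MOP}.
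The coefficient of $\kappa_d$ in the resulting relations is then shown to be
nonzero by a study of the poles of a generating series and an estimate for
$\log\sum_i(2i-1)!!\,x^i$. We replace the first step by a count of zeros and
the second by an inspection of signs.

\subsection{Relations}\label{introrel}
Let $M^c_{g,n|m}$ be the moduli stack of $n$-pointed genus $g$ curves of
compact type with $m$ additional {\em light} points $x_1,\ldots,x_m$. The light
points avoid the nodes and the $p_i$, but may meet one another. The bundle
$L(\varepsilon\sum x_i)$ is required to be ample for all small
$\varepsilon>0$. On $M^c_{g,n|m}$, let $\psi_i$ be the cotangent class at
$x_i$, and let $D_{ij}$ be the divisor where $x_i=x_j$. For
$\ba=(a_1,\ldots,a_m)\in\mathbb{Z}_{\geq0}^m$, define
\begin{equation}\label{ea}
\eu_\ba=\prod_{i=1}^m\ \prod_{k=1}^{a_i}
\Big(k\psi_i-\sum_{j<i}a_jD_{ij}\Big).
\end{equation}
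This is the Euler class of the bundle with fiber $H^0(L|_{\sum a_ix_i})$.

\begin{Theorem}\label{van}
If $a_1+\ldots+a_m>N$, then $\eu_\ba=0$ in $A^*(M^c_{g,n|m})$.
\end{Theorem}

In genus $0$, the reason is immediate. The logarithmic differential with fixed
general residues at the $p_i$ is nonzero on every component. It has just $N$
zeros, and so defines a nowhere vanishing section of the bundle. In higher
genus, a differential may vanish on a whole component. We overcome the problem
in Section \ref{con} by twisting $L$ with a variable point of the Jacobian.

Theorem \ref{gen} is deduced in Section \ref{eval} from the case
$\ba=(2,\ldots,2)$. The bound $\lfloor N/2\rfloor$ appears as the largest
possible number of double zeros.

\subsection{Bases and universality}
Write $P(d,k)$ for the set of partitions $\bq=(q_1,\ldots,q_\ell)$ of $d$ with
length $\ell\leq k$, and put $\kappa_\bq=\kappa_{q_1}\cdots\kappa_{q_\ell}$.
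The other cases of Theorem \ref{van} give two further results of \cite{P3}.
In positive genus, the original proofs require a second virtual localization,
on the space of stable maps, and a determinant calculation \cite{P2}.

\begin{Theorem}\label{basis}
The monomials $\kappa_\bq$ with $\bq\in P(d,N-d)$ span $\kappa^d(M^c_{g,n})$.
For $n>0$, they form a basis.
\end{Theorem}

\begin{Theorem}\label{univ}
The rule $\kappa_i\mapsto\kappa_i$ defines a surjection of rings
$$\kappa^*(M^c_{0,2g+n})\to\kappa^*(M^c_{g,n}),$$
which is bijective for $n>0$.
\end{Theorem}

Theorems \ref{free}, \ref{basis}, and \ref{univ} are proven in Section
\ref{ind}. In Section \ref{sq}, on which nothing else depends, we also recover
the stable quotient relations of \cite{P1}.

\subsection{Earlier work}
The closest antecedent of Theorem \ref{van} is the construction of Faber
\cite{Fab}. He obtains relations on $M_g$ from the injectivity of
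$$H^0(C,\omega_C)\to H^0(C,\omega_C|_D),\qquad \deg D>2g-2,$$
for nonsingular $C$. The new step here is the treatment of reducible curves.
The Jacobian is a well-known source of relations through its theta divisor,
see \cite{CGJZ,Yin}, but we use it only to deform $L$.

Several ideas are taken from \cite{P1}: the use of light points, the removal
of unwanted loci by the vanishing of $\lambda_h$, the push-forward rule of
Lemma \ref{push}, and the triangular pairing with strata. No result of
\cite{P1,P2,P3} is assumed. The unpointed case of Lemma \ref{tree} is in Janda
and Pixton \cite[Section 3.1]{JP}. Other explicit complete systems of $\kappa$
relations for $n>0$ were found by Pixton, see \cite[Section D]{P4}, and by
Setayesh \cite{Set}. Those derivations start from the theorems of \cite{P3}.

\section{Construction of the relations}\label{con}

\subsection{Light points}
The stack $M^c_{g,n|m}$ is open in one of the spaces of Hassett \cite{Has}, so
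is nonsingular and irreducible. The maps which forget light points are proper.
They contract only those rational components on which $L$ has degree $0$ and
no light point remains. Hence $L$ pulls back to $L$ under the contraction, and
the curve is unchanged near the remaining light points.

Repeating a light point does not affect stability. Forgetting $x_j$ therefore
identifies $D_{ij}$ with $M^c_{g,n|m-1}$. We have
\begin{equation}\label{restr}
c_1(x_i^*L)=\psi_i,\qquad c_1(x_i^*\oh(x_i))=-\psi_i,\qquad
c_1(x_i^*\oh(x_j))=D_{ij}\ \ (i\neq j).
\end{equation}

\subsection{Euler classes}
Let $\pi:C\to S$ be a family of $n$-pointed genus $g$ curves of compact type
over a nonsingular connected Deligne--Mumford stack of finite type. Let
$$D=y_1+\ldots+y_r$$
be a sum of sections which avoid the nodes. The $y_j$ may meet each other and
the markings. The sheaf $\pi_*(L|_D)$ is locally free of rank $r$. Adding the
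sections one at a time gives a filtration, from which we read off the Euler
class
\begin{equation}\label{euler}
\eu(L,D)=c_r\big(\pi_*(L|_D)\big)
=\prod_{j=1}^r c_1\big(y_j^*L(-y_1-\ldots-y_{j-1})\big).
\end{equation}
By \eqref{restr}, we have $\eu_\ba=\eu(L,\sum a_ix_i)$ on $M^c_{g,n|m}$.

\begin{Proposition}\label{key}
Suppose $n>0$ and $L$ has nonnegative degree on every component of every
fiber. If $r>N$, then $\eu(L,D)=0$ in $A^r(S)$.
\end{Proposition}

The proof occupies Sections \ref{twist} and \ref{pkey}. We will use the
following fact, due to van der Geer \cite{vdG}: for a principally polarized
abelian scheme $A\to T$ of relative dimension $h>0$,
\begin{equation}\label{lam}
c_h\big(\mathrm{Lie}(A/T)\big)=0
\end{equation}
as an operator on $A_*(T)$.\footnote{The proof is short. We may take
$f:A\to T$ to be the universal family. Since $T_f$ is pulled back from $T$, we
have $f_*\mathrm{td}(T_f)=0$. Grothendieck--Riemann--Roch for $\oh_A$ gives
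$\sum_i(-1)^i\mathrm{ch}(\wedge^i\mathrm{Lie}(A/T))=0$, and the term of degree
$h$ is $\pm c_h$.}

\subsection{Twisted differentials}\label{twist}
Let $X$ be a connected nodal curve, $P$ a sum of nonsingular points, and $\tau$
a line bundle of degree $0$ on every component. A nonzero section of
$\tau^{-1}$ vanishes nowhere. By Serre duality,
\begin{equation}\label{h1}
H^1(X,\omega_X(P)\otimes\tau)=0\quad
\text{unless $P=0$ and $\tau$ is trivial.}
\end{equation}

Let $J\to S$ be the relative Jacobian of the family in Proposition \ref{key}.
It is an abelian scheme, see \cite[Chapter 9]{BLR}. Let $\mathcal{P}$ be the
Poincar\'e bundle on $C\times_SJ$, trivialized along $p_1$. By \eqref{h1},
$$V=\pi_*(L\otimes\mathcal{P})$$
is a vector bundle on $J$ whose formation commutes with base change. We also
write $V$ for the total space. Its points over $s\in S$ are the pairs
$$(\tau,\eta),\qquad \tau\in J_s,\quad \eta\in H^0(C_s,L\otimes\tau).$$
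The pair $(\oh,0)$ defines a section $z$ of the smooth map $V\to S$.

Let $T\subset C$ be either $p_1(S)$ or a connected component of the locus of
nodes of the fibers. Then $T\to S$ is finite. We indicate base change to $T$ by
a subscript. The curve $C_T$ has a tautological section $q$. Let
$$\iota:H_T\hookrightarrow V_T$$
be the closed substack defined by $\eta(q)=0$.

\begin{Lemma}\label{kill}
The composition
$A_*(H_T)\xrightarrow{\iota_*}A_*(V_T)\xrightarrow{z^*}A_*(T)$ is zero.
\end{Lemma}

\begin{proof}
If $q$ is a node, it divides $C_T$ into two families $C'$ and $C''$, labelled
so that $p_1$ lies on $C''$. If $q=p_1$, let $C'=C_T$ and let $C''$ be the
section $q$. In both cases,
$$J_T=J'\times_TJ'',\qquad L|_{C'}=\omega_{C'/T}(q+P'),$$
where $J'$ and $J''$ are the two Jacobians and $P'$ is the sum of those
markings among $p_2,\ldots,p_n$ which lie on $C'$.

Define $j:B\hookrightarrow J_T$ by $B=0\times J''$ if $P'=0$, and by
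$B=\emptyset$ otherwise. The evaluation map to the line bundle
$\mathcal{N}=q^*(L\otimes\mathcal{P})$ on $J_T$,
$$V_T\to\mathcal{N},$$
is surjective over $U=J_T\setminus B$. Indeed, for $\tau\in U$, the vanishing
\eqref{h1} provides sections of $L\otimes\tau$ on $C'$ and on $C''$ with any
given value at $q$, and the two sections glue. So over $U$, the locus $H_T$ is
a subbundle of $V_T$ with quotient $\mathcal{N}$.

Let $\alpha\in A_*(H_T)$, and let $\rho:V_T\to J_T$ be the projection. By
homotopy invariance, the restriction of $\alpha$ over $U$ is pulled back from a
class on $U$, which we extend to $\beta\in A_*(J_T)$. Then $\iota_*\alpha$ and
$\rho^*(c_1(\mathcal{N})\cap\beta)$ agree over $U$. By excision and homotopy
invariance,
$$\iota_*\alpha=\rho^*\big(c_1(\mathcal{N})\cap\beta+j_*\gamma\big)$$
for some $\gamma\in A_*(B)$. If $o$ denotes the zero section of $J_T$, we find
$$z^*\iota_*\alpha=c_1(q^*L)\cap o^*\beta+o^*j_*\gamma.$$

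The first term vanishes since the residue trivializes $q^*L$. The second term
occurs only if $P'=0$. In that case, the genus $h$ of $C'$ is positive, because
$2h-1=\deg L|_{C'}\geq0$. The self-intersection formula and \eqref{lam} give
$$j^*j_*\gamma=c_h\big(\mathrm{Lie}(J'/T)\big)\cap\gamma=0.$$
Since $o$ factors through $j$, we conclude $o^*j_*\gamma=0$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{pkey}
Let $F$ be the rank $r$ bundle on $V$ with fiber $H^0((L\otimes\tau)|_D)$. Then
$z^*F=\pi_*(L|_D)$. The restriction $\eta|_D$ is a section of $F$, so $c_r(F)$
is represented by a cycle on the locus where $\eta|_D=0$.

At a point of that locus, $\eta$ is identically zero on some component of the
curve, since $\deg(L\otimes\tau)=N<r$. Every component contains $p_1$ or a
node. Hence the locus is covered by the images of the finitely many $H_T$ under
the finite maps $V_T\to V$. With rational coefficients, $c_r(F)$ is therefore a
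sum of push-forwards of classes on the $H_T$.

The Gysin map $z^*$ commutes with push-forward along $V_T\to V$ and $T\to S$ by
\cite[Theorem 6.2]{Ful}. Lemma \ref{kill} now yields
$\eu(L,D)=z^*c_r(F)=0$. \qed

\subsection{Proof of Theorem \ref{van}}
On the curves of $M^c_{g,n|m}$, stability forces $L$ to have nonnegative degree
on all components. So for $n>0$, the result is a case of Proposition \ref{key}.

For $n=0$, we add a marking and integrate it out. Let
$$D=b_1x_1+\ldots+b_mx_m=y_1+\ldots+y_r,\qquad r\geq2g,$$
where the $y_j$ list the $x_i$ with multiplicity. We apply Proposition
\ref{key} over $M^c_{g,0|m+1}$, with $p=x_{m+1}$ as the only marking. Let $u_j$
be the $j^{th}$ factor of $\eu(\omega_\pi,D)$ in \eqref{euler}, and let
$\delta_j$ be the divisor where $y_j=p$. Then
$$0=\eu(\omega_\pi(p),D)=\prod_{j=1}^r(u_j+\delta_j)
=\prod_{j=1}^ru_j+\sum_{i=1}^r\delta_i\prod_{j<i}u_j\prod_{j>i}(u_j+\delta_j).$$

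We push forward to $M^c_{g,0|m}$. The product $\prod u_j$ is a pull-back and
contributes $0$. The divisor $\delta_i$ maps isomorphically to $M^c_{g,0|m}$.
Since $p=y_i$ there, the other factors of the $i^{th}$ summand restrict to the
factors of $\eu(\omega_\pi,D-y_i)$. We obtain
$$\sum_{i=1}^m b_i\,\eu(\omega_\pi,D-x_i)=0.$$

In other words, the linear map
$$\Q[t_1,\ldots,t_m]\to A^*(M^c_{g,0|m}),\qquad
t_1^{a_1}\cdots t_m^{a_m}\mapsto\eu_\ba,$$
annihilates $\partial f$ for all homogeneous $f$ of degree at least $2g$, where
$\partial=\sum_i\partial/\partial t_i$. In suitable linear coordinates,
$\partial$ is a partial derivative, so is surjective. Hence $\eu_\ba=0$
whenever $\sum a_i\geq2g-1$. \qed

\section{Evaluation of the relations}\label{eval}

\subsection{Push-forward}
Let $\epsilon:M^c_{g,n|m}\to M^c_{g,n}$ forget all the light points. A monomial
$\mathsf{M}$ in the symbols $\psi_i$ and $-D_{ij}$ defines a graph on
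$\{1,\ldots,m\}$, with an edge for each factor $-D_{ij}$. Let $\Pi$ be the set
partition into connected components. For a block $I\in\Pi$, let $r_I$ be the
number of factors of $\mathsf{M}$ with indices in $I$.

\begin{Lemma}\label{push}
We have
$\ \epsilon_*\mathsf{M}=\prod_{I\in\Pi}(-1)^{|I|-1}\kappa_{r_I-|I|}$.
\end{Lemma}

\begin{proof}
If $\mathsf{M}=-D_{ij}\cdot\mathsf{M}'$, we restrict $\mathsf{M}'$ to
$D_{ij}\cong M^c_{g,n|m-1}$. By \eqref{restr}, the indices $i$ and $j$ merge,
and each of $\psi_i,\psi_j,-D_{ij}$ becomes the cotangent class at the merged
point. We gain a sign, and for the block containing $i$ and $j$, both $|I|$ and
$r_I$ drop by $1$. By induction, we may assume
$\mathsf{M}=\prod_i\psi_i^{r_i}$.

The light points define a proper birational map from $M^c_{g,n|m}$ to the
$m^{th}$ fiber power of the universal curve over $M^c_{g,n}$. The class
$\psi_i$ is the pull-back of $c_1(L)$ from the $i^{th}$ factor. By the
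projection formula, $\epsilon_*\mathsf{M}=\prod_i\kappa_{r_i-1}$.
\end{proof}

\subsection{Signs}
Let $\bq=(q_1,\ldots,q_m)$ be a partition of $d$ with positive parts. For
$I\subset\{1,\ldots,m\}$, put $q_I=\sum_{i\in I}q_i$.

\begin{Proposition}\label{rel}
There are positive integers $w_\Pi$, indexed by the set partitions $\Pi$ of
$\{1,\ldots,m\}$ and depending only on $\bq$ and $\Pi$, for which
\begin{equation}\label{R}
\sum_\Pi(-1)^{m-|\Pi|}\,w_\Pi\prod_{I\in\Pi}\kappa_{q_I}=0
\ \in A^d(M^c_{g,n})
\end{equation}
whenever $d+m>N$.
\end{Proposition}

\begin{proof}
Let $a_i=q_i+1$. If $d+m>N$, then $\epsilon_*\eu_\ba=0$ by Theorem \ref{van}.
The expansion of \eqref{ea} in the symbols $\psi_i$ and $-D_{ij}$ has positive
coefficients. For each $i$, the product \eqref{ea} has $a_i$ factors in which
every term involves the index $i$. So all monomials of the expansion satisfy
$$r_I=\sum_{i\in I}a_i=q_I+|I|.$$
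Lemma \ref{push} gives \eqref{R}, where $w_\Pi$ is the sum of the coefficients
of the monomials with set partition $\Pi$.

Every $\Pi$ occurs. Given $i$, let $j$ be the least element of its block. From
the $a_i$ factors belonging to $i$, select $\psi_i$ if $j=i$ and $-D_{ij}$ if
$j<i$.
\end{proof}

For example, $\bq=(2,1)$ gives
$$\epsilon_*\big(6\psi_1^3(\psi_2-3D_{12})(2\psi_2-3D_{12})\big)
=12\kappa_1\kappa_2-108\kappa_3.$$
Hence $\kappa_1\kappa_2=9\kappa_3$ for $N\leq4$, in agreement with the
calculation on $M_3^c$ in \cite{P1}.

\subsection{Proof of Theorem \ref{gen}}
Let $d>\lfloor N/2\rfloor$. Since $2d>N$, Proposition \ref{rel} applies to the
partition $(1,\ldots,1)$ of $d$. The set partition with a single block
contributes a nonzero multiple of $\kappa_d$ to \eqref{R}. All other terms are
monomials in $\kappa_1,\ldots,\kappa_{d-1}$. The result follows by induction on
$d$. \qed

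\section{Independence}\label{ind}

\subsection{Trees}
Let $0\leq d<N$ and $k=N-d$. We extend $\bq\in P(d,k)$ by zeros to a vector
$(q_1,\ldots,q_k)$. Call $\bq$ {\em admissible} if $n>0$ or if some entry of
the vector is even.

\begin{Lemma}\label{tree}
For admissible $\bq$, there is a stable tree of genus $g$ with $n$ markings and
$k$ vertices whose genera $g_v$ and valences $n_v$ (markings included) satisfy
$$2g_v-3+n_v=q_v.$$
If $k\geq g$, we may take all $g_v\leq1$.
\end{Lemma}

\begin{proof}
Let $e$ be the number of even entries. The integer
$$\sum_{v=1}^k\Big(\Big\lfloor\frac{q_v}{2}\Big\rfloor+1\Big)
=\frac{N+e}{2}=g-1+\frac{n+e}{2}$$
is at least $g$, since $n+e>0$. So we can choose
$0\leq g_v\leq\lfloor q_v/2\rfloor+1$ with sum $g$, and with all $g_v\leq1$ if
$k\geq g$. The integers $n_v=q_v+3-2g_v$ are positive with sum $2k-2+n$.

If $k=1$, we are done. Otherwise, lower the $n_v$ to positive integers with sum
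$2k-2$. Any such sequence is the degree sequence of a tree, and the $n$
markings make up the differences. Stability holds since $2g_v-2+n_v=q_v+1$.
\end{proof}

\subsection{Pairing}
We will need the integrals
$$b_h=\int_{\Mbar_{h,s}}\kappa_{2h-3+s}\,\lambda_h
=\int_{\Mbar_{h,s+1}}\psi_{s+1}^{2h-2+s}\,\lambda_h,$$
where $\lambda_h$ is the top Chern class of the Hodge bundle and $\psi_{s+1}$
is the cotangent class at the last marking. They are independent of $s$ by the
string equation. Theorem \ref{free} for $n>0$ requires only the elementary
values $b_0=1$ and $b_1=\frac1{24}$. In general, by \cite{FP},
$$b_h=\frac{2^{2h-1}-1}{2^{2h-1}}\,\frac{|B_{2h}|}{(2h)!}\neq0\qquad(h>0),$$
where $B_{2h}$ is the Bernoulli number.

\begin{Proposition}\label{indep}
The monomials $\kappa_\bq$, for admissible $\bq\in P(d,N-d)$, are linearly
independent in $A^d(M^c_{g,n})$.
\end{Proposition}

\begin{proof}
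Let $\xi_\bq:\prod_v\Mbar_{g_v,n_v}\to\Mbar_{g,n}$ be the gluing map of a tree
from Lemma \ref{tree}. Over curves with a nondisconnecting node, the residue
gives a trivial quotient of the Hodge bundle. So $\lambda_g$ annihilates all
classes supported outside $M^c_{g,n}$. It therefore suffices to prove that the
square matrix
$$\langle\bp,\bq\rangle=\int\xi_\bq^*(\kappa_\bp\lambda_g),$$
indexed by the admissible partitions, is invertible.

Under $\xi_\bq^*$, the class $\lambda_g$ becomes $\prod_v\lambda_{g_v}$, and
$\kappa_i$ becomes the sum of the classes $\kappa_i$ of the factors \cite{AC}.
A term can have nonzero integral only if each vertex $v$ receives $\kappa$
classes of total degree $2g_v-3+n_v=q_v$. Hence $\langle\bp,\bq\rangle=0$
unless $\bp$ refines $\bq$, and the matrix is triangular. Since $\kappa_0=1$ at
the vertices with $q_v=0$, the diagonal entries are
$$\langle\bq,\bq\rangle=|\mathrm{Aut}(\bq)|\prod_vb_{g_v}\neq0,$$
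where $\mathrm{Aut}(\bq)$ permutes equal positive parts.
\end{proof}

\subsection{Proof of Theorem \ref{free}}
Let $d\leq\lfloor N/2\rfloor$. Then $k=N-d\geq d$, so $P(d,k)$ contains every
partition of $d$. If $n>0$, all are admissible, and $k\geq g$. If $n=0$, the
extended vector has a zero entry unless $d=g-1$ and $\bq=(1,\ldots,1)$. In both
cases, the claim follows from Proposition \ref{indep}. \qed

\subsection{Proof of Theorems \ref{basis} and \ref{univ}}
Suppose a partition $\bq$ of $d$ has length $m>N-d$. The set partition into
singletons contributes a positive multiple of $\kappa_\bq$ to \eqref{R}, and
all other terms have fewer than $m$ factors. By repeated substitution, every
$\kappa$ polynomial of degree $d$ reduces to a combination of the monomials
indexed by $P(d,N-d)$. For $n>0$, these are independent by Proposition
\ref{indep}. Theorem \ref{basis} is proven.

The substitutions depend on $g$ and $n$ only through $N$, which has the same
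value for $M^c_{0,2g+n}$ and $M^c_{g,n}$. If a polynomial vanishes on
$M^c_{0,2g+n}$, its reduction is the zero polynomial by Theorem \ref{basis}.
The polynomial then vanishes on $M^c_{g,n}$ as well. So the surjection of
Theorem \ref{univ} is well defined. For $n>0$, it sends a basis to a basis.
\qed

\section{The stable quotient relations}\label{sq}

Let $\pi:C\to M^c_{g,n|d}$ be the universal curve, let
$\sigma=x_1+\ldots+x_d$, and put
$$\mathbb{A}_d=\pi_*\oh_\sigma,\qquad \mathbb{B}_d=\pi_*\oh_\sigma(\sigma).$$
The relations of \cite[Theorem 3 and Proposition 2]{P1} assert that, for $r>N$,
the class $c_r(\mathbb{A}_d^*-\mathbb{B}_d)$ and certain of its multiples push
forward to zero on $M^c_{g,n}$. In fact, the class itself is zero.

\begin{Proposition}
For $r>N$, we have $c_r(\mathbb{A}_d^*-\mathbb{B}_d)=0$ in $A^r(M^c_{g,n|d})$.
\end{Proposition}

\begin{proof}
Let $K=c_1(L)$. Near $\sigma$, the map $\pi$ is smooth and $L=\omega_\pi$.
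Duality gives $\mathbb{A}_d^*=\pi_*(L(\sigma)|_\sigma)$. By
Grothendieck--Riemann--Roch,
$$\mathrm{ch}(\mathbb{A}_d^*-\mathbb{B}_d)
=\pi_*\Big((e^K-1)(e^\sigma-1)\frac{K}{e^K-1}\Big)
=\pi_*\big(K(e^\sigma-1)\big).$$
The power sums $s_k=k!\,\mathrm{ch}_k$ are thus $\pi_*(K\sigma^k)$ for $k>0$.
Newton's formula reads
\begin{equation}\label{newton}
r!\,c_r(\mathbb{A}_d^*-\mathbb{B}_d)
=\sum_\Pi\prod_{I\in\Pi}(-1)^{|I|-1}(|I|-1)!\,s_{|I|},
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\ldots,r\}$.

Add $r$ new light points, and let the indices $1,\ldots,r$ now refer to them.
They define a proper birational map from $M^c_{g,n|d+r}$ to the $r^{th}$ fiber
power of $C$. Let $\sigma_i$ be the pull-back of $\sigma$ from the $i^{th}$
factor. Theorem \ref{van}, with multiplicity $1$ at the new points and $0$ at
the old, implies
$$\prod_{i=1}^r\sigma_i\Big(\psi_i-\sum_{j<i}D_{ij}\Big)=0.$$
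We expand and push forward to $M^c_{g,n|d}$ as in Lemma \ref{push}. A block $I$
arises in $(|I|-1)!$ ways: its least element selects $\psi$, and each other
element selects a smaller element of $I$. Each way contributes the factor
$(-1)^{|I|-1}\pi_*(K\sigma^{|I|})$. The push-forward is therefore the right
side of \eqref{newton}.
\end{proof}

\end{document}
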